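\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Minimal entropy production of regular languages recognised locally and periodically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deterministic finite automaton (DFA) run by a local, periodic physical process generates entropy production (EP) when it merges states. Ouldridge and Wolpert identified the regular languages for which this cost is unavoidable. We determine how large it is. For input from a finite-order Markov source with positive transition probabilities, we minimise the EP on $N$ symbols over all protocols and all DFA with at most $M$ states. The costly languages split into two classes. In one, the minimum is $\ln(1+N/M)$ to within a constant. In the other it is linear in $N$, and to leading order each nat of memory saves one nat of EP. We give a variational formula for the optimal rate and show that it can be approximated in polynomial time. We also find exactly when the minimal DFA attains that rate. It always does for first-order input, but can miss it by an arbitrarily large factor for second-order input.
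\end{abstract}

\maketitle

\section{Introduction}

Discarding information has a thermodynamic cost \cite{Landauer}, which a computer can postpone by storing its history \cite{Bennett,LiVitanyi}. Further costs arise when a device is poorly matched to its input distribution \cite{Kolchinsky}, or acts on only part of a correlated system \cite{Boyd}. Building on these results and on Ref.~\cite{Ganesh}, Ouldridge and Wolpert \cite{OW} derived the entropy production (EP) of a deterministic finite automaton (DFA) that applies the same physical process at each step, to its state and the current symbol alone. They showed that a language can be recognised without EP on all inputs if and only if its minimal DFA is invertible. They also observed that a larger DFA can dissipate less than the minimal one. Their results leave open how much a costly language must dissipate, and which automaton is best.

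Related work answers parts of these questions in other settings. Manzano \emph{et al.}\ \cite{Manzano} and Schaefer \emph{et al.}\ \cite{Schaefer} study a given DFA after averaging out independent input symbols. The latter find the optimal protocol for the resulting cost, which grows at most logarithmically with the input length. Worst-case costs are treated in Refs.~\cite{Kiyak,Yousef}. Minimal memories are known to be optimal in a model that charges only for reinitialisation \cite{Kardes}, and for classical online agents in steady state with independent inputs \cite{Thompson}. The last result contains, in essence, the steady-state case of our problem for independent symbols.

Here we ask: what is the least EP with which a given language can be recognised, \emph{when both the automaton and the protocol may be chosen freely}? We allow correlated input, finite words and a limited number of states.

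We first recall the model and define the rates that govern the answer. We then show that regular languages fall into three classes, and give the trade-off between memory and EP in each. Next, we characterise the cases in which the minimal DFA is optimal. Finally, we show how to compute the optimal rate when it is not. Proofs are given in the Supplementary Information (SI).

\section{Results}

\subsection{Entropy production of local, periodic DFA}

A DFA has a finite set of states $R$, an alphabet $\Lambda$, an initial state $r^\varnothing$, a set of accepting states and an update function $\rho$. It processes the symbols $\lambda_1,\lambda_2,\dots$ through $r_i=\rho(r_{i-1},\lambda_i)$, with $r_0=r^\varnothing$. We write $\lambda_i^j$ for $(\lambda_i,\dots,\lambda_j)$. The \emph{island} of $(r',a)$ is the set of states $r$ with $\rho(r,a)=r'$, and the DFA is \emph{invertible} if no island has two elements.

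A local, periodic protocol fixes a \emph{prior} $q(r|r',a)$, a positive probability distribution on each non-empty island. The prior is the same at every step. Ref.~\cite{OW} shows that the marginal and modularity mismatch costs of a step add up to a cross entropy. In units of $k_B$, the EP of $N$ steps is therefore
\begin{equation}
\sigma_N=\sum_{i=1}^N \E\left[-\ln q(r_{i-1}|r_i,\lambda_i)\right].
\label{eq:EP}
\end{equation}
As in that work, we neglect residual EP, which can be made arbitrarily small, and the cost of generating the protocol.

We take the input to be a Markov chain of order $k\geq1$. The \emph{context} is $x_i=\lambda_{i-k+1}^i$, and the next symbol is $a$ with probability $p(a|x_i)>0$. The initial context $x_0$ may have any distribution. Independent symbols are included in the case $k=1$.

Fix a regular language $L$. Its minimal DFA has $M_L$ states and update function $\rho_L$, and its state after step $i$ is $m_i$. For $M\geq M_L$, we define
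\begin{equation}
\Sigma(N,M)=\inf\sigma_N,
\end{equation}
where the infimum is over all DFA that accept $L$ and have at most $M$ states, and over all their priors. Unless stated otherwise, constants depend only on $L$ and the source.

\subsection{Terminal components and stationary memories}

A \emph{terminal component} $B$ of the minimal DFA is a set of mutually reachable states that no transition leaves. With probability one the computation ends up in such a component. We write $w_B>0$ for the probability that it ends up in $B$.

To describe what a machine operating in $B$ could remember, we allow random updates. A \emph{stationary memory} on $B$ consists of:
\begin{itemize}
\item a finite set $U$, whose elements have labels $m(u)\in B$;
\item a transition kernel $K(u'|u,a)$ that vanishes unless $m(u')=\rho_L(m(u),a)$;
\item a stationary distribution of the Markov chain $(x_i,u_i)$, where $u_i$ is drawn from $K(\cdot|u_{i-1},\lambda_i)$.
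\end{itemize}
Its \emph{rate} is
\begin{equation}
s=H(\lambda_1|u_0)-H(\lambda_1|u_1).
\label{eq:rate}
\end{equation}
This is the nonpredictive information of Still \emph{et al.}\ \cite{Still}. For a deterministic memory it equals $H(u_0|u_1,\lambda_1)$, the cost per step in Eq.~\ref{eq:EP} with the best prior. We define
\begin{equation}
s_B=\inf s
\label{eq:sB}
\end{equation}
over all stationary memories on $B$. Section 1 of the SI shows that
\begin{equation}
H(m_0|m_1,\lambda_1^k)=:s_B^-\leq s_B\leq s_B^+:=H(m_0|m_1,\lambda_1),
\label{eq:bounds}
\end{equation}
where the entropies refer to the steady state in $B$. It also shows that $s_B=0$ if and only if every symbol permutes $B$.

\subsection{Languages are divided into free, logarithmic and linear classes}

We call $L$ \emph{free} if its minimal DFA is invertible. We call it \emph{logarithmic} if the minimal DFA is non-invertible but every symbol permutes every terminal component, and \emph{linear} otherwise. Free languages have $\Sigma(N,M)=0$. The other two classes together form the costly class of Ref.~\cite{OW}.

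\subsubsection{Logarithmic languages}

Our first main result, proven in Section 2 of the SI, is that every logarithmic language obeys
\begin{equation}
\left|\Sigma(N,M)-\ln\left(1+\frac NM\right)\right|\leq C
\label{eq:log}
\end{equation}
for all $N\geq1$ and $M\geq M_L$, with $C$ constant. The coefficient of the logarithm is one, whatever the language and the source.

The cost comes from entering a terminal component. The entering transition shares an island with a transition that may be used many times, and a single prior must serve both. A counter with about $M$ values makes the shared island $M$ times rarer. Eq.~\ref{eq:log} says that no other use of the states does better, up to a constant. The protocol that we construct depends on $N$ and $M$, but not on the source.

The main example of Ref.~\cite{OW}, the words without three consecutive $b$s, is logarithmic. A uniform prior pays $\ln 2$ for each $b$ read in the absorbing state, so its cost is linear in $N$. The optimal cost for any fixed $M$ is only $\ln N+O(1)$.

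\subsubsection{Linear languages}

Let $y^+=\max(y,0)$, and define
\begin{equation}
\Phi(N,M)=\sum_B w_B\,(s_BN-\ln M)^+.
\end{equation}
Our second main result is that $\Phi$ gives the minimal EP to leading order in $N$. Section 3 of the SI shows that there is a constant $C$ for which
\begin{equation}
\Sigma(N,M)\geq\Phi(N,M)-C
\label{eq:lower}
\end{equation}
for all $N$ and $M\geq M_L$. Conversely, for each $\epsilon>0$ there are constants $M_\epsilon$ and $C_\epsilon$ with the following property. For every $M\geq M_\epsilon$, a single DFA for $L$ with at most $M$ states and a single prior achieve
\begin{equation}
\sigma_N\leq\Phi(N,M)+\epsilon N+C_\epsilon
\label{eq:upper}
\end{equation}
for all $N$ (Section 4 of the SI).

The least EP per symbol over all DFA for $L$ is thus
\begin{equation}
\inf\,\limsup_{N\to\infty}\frac{\sigma_N}{N}=\sum_B w_Bs_B=:s_L,
\label{eq:sL}
\end{equation}
which is positive exactly for linear languages. Within a component, one nat of memory saves one nat of EP until the cost is exhausted. Making the total EP sublinear requires $\ln M\geq N\max_Bs_B-o(N)$, and this amount of memory is sufficient.

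Eq.~\ref{eq:upper} holds for deterministic automata, even though Eq.~\ref{eq:sB} allows random updates. Our DFA keeps a reversible record of its history \cite{Bennett}, and draws its apparently random choices from that record. This idea is borrowed from bits-back coding and asymmetric numeral systems \cite{Frey,Duda,Townsend}.

\subsection{The minimal DFA is optimal exactly when later symbols say nothing about the forgotten state}

With its best prior, the minimal DFA has asymptotic rate $\sum_Bw_Bs_B^+$. Our third main result, proven in Section 5 of the SI, is that this rate equals $s_L$ if and only if
\begin{equation}
I(m_0;\lambda_2^k\,|\,m_1,\lambda_1)=0
\label{eq:criterion}
\end{equation}
in the steady state of every terminal component. The left-hand side is $s_B^+-s_B^-$. Similar retrodictive conditions govern the efficiency of pattern generators \cite{Boyd,Garner}.

For $k=1$ the condition is empty. The minimal DFA is therefore asymptotically optimal for all independent and first-order Markov inputs, including every source used in the numerical examples of Ref.~\cite{OW}. In this case $\Sigma=\Phi+o(N)$ uniformly over all $M\geq M_L$, since the minimal DFA itself covers the range $M<M_\epsilon$.

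For example, Ref.~\cite{OW} found that testing divisibility by 9 in base 3 is costly. The minimal DFA counts trailing zeros up to two. For uniform independent digits, the optimal cost is therefore $H(\lambda_1)-H(\lambda_1|m_1)=\ln3-\frac23\ln2$ per digit. The nine-state DFA that stores the remainder pays $\ln 3$.

Second-order input behaves differently. Let $L$ be the words over $\{a,b\}$ that end in $a$. Let $\lambda_i$ differ from $\lambda_{i-2}$ with probability $\eta$, independently at each step, and write $h$ for the binary entropy. Neighbouring symbols are independent in the steady state, so the two-state minimal DFA pays $\ln2$ per symbol. A four-state DFA that stores the last two symbols pays $h(\eta)=s_B^-$, and is optimal. The ratio of the two costs diverges as $\eta\to0$.

\subsection{The optimal rate can be approximated by linear programming}

In general, neither bound in Eq.~\ref{eq:bounds} is tight. Section 7 of the SI solves an example with $s_B^-<s_B<s_B^+$. Moreover, Eq.~\ref{eq:sB} places no limit on the size of the memory, so it does not by itself give an algorithm.

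Our fourth main result supplies one. For each large integer $J$, Section 6 of the SI gives a linear program whose value $s_B^{(J)}$ satisfies
\begin{equation}
s_B=s_B^{(J)}+O(J^{-1/2}\ln J).
\label{eq:LP}
\end{equation}
The implied constant depends only on $k$ and $|\Lambda|$. For fixed $k$ and $\Lambda$, the size of the program is polynomial in $|B|$ and $J$. Given the minimal DFA and a source with rational probabilities, $s_L$ can therefore be found to within $\epsilon$ in time polynomial in the size of these data and in $1/\epsilon$.

\section{Discussion}

Whether a language is free, logarithmic or linear depends only on the graph of its minimal DFA. The source then sets the size of the linear cost. The logarithmic cost is a consequence of periodicity, since it comes from using one prior for transitions with very different frequencies. The linear cost is a consequence of locality, since the machine must forget states without consulting the symbols that determined them.

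Extra states help in two ways. They can hold history that is never erased during the run, which gives the term $\ln M$. Eq.~\ref{eq:EP} does not charge for clearing this history afterwards. They can also delay an erasure until a helpful symbol arrives. Only the second mechanism lowers the asymptotic rate, and it requires input of order at least two.

Our results assume a source of finite order that can emit every word. We have not treated hidden Markov sources or sources with forbidden words. We also have not determined the exact order of the correction to $\Phi$, or whether the infimum in Eq.~\ref{eq:sL} is always attained by a finite DFA.

\section{Methods}

\subsection{Labels and the input chain}

Deleting unreachable states and renormalising the prior cannot increase $\sigma_N$, so in lower bounds we assume that all states are reachable. By the Myhill--Nerode theorem \cite{Hopcroft}, each state $r$ of a DFA for $L$ then has a label $m(r)$ in the minimal DFA, with $m(\rho(r,a))=\rho_L(m(r),a)$. Conversely, an automaton with such labels accepts $L$ if its initial and accepting states are chosen according to their labels.

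The pair $\xi_i=(x_i,m_i)$ is a finite Markov chain. Its only closed irreducible class within $\Lambda^k\times B$ is
\[
\Xi_B=\{(x,\rho_L(m,x)):x\in\Lambda^k,\ m\in B\}.
\]
Indeed, any element can be reached by steering to $m$ and then reading $x$. We write $\pi_B$ for its stationary distribution. In any stationary memory, $(x_i,m(u_i))$ has distribution $\pi_B$.

There is a word $v$ that sends every state of the minimal DFA into a terminal component: treat the states in turn, extending the word each time. Since all symbols have positive probability, the time $T$ at which $\xi_i$ enters one of the classes $\Xi_B$ has an exponentially decaying tail.

\subsection{Properties of entropy}

Expanding the conditional entropies gives, for any joint distribution,
\begin{align}
H(\lambda|u)-H(\lambda|u')={}&H(u|u',\lambda)-H(u'|u,\lambda)\nonumber\\
&+H(u')-H(u).
\label{eq:identity}
\end{align}
Gibbs' inequality states that
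\begin{equation}
H(u|u',\lambda)\leq\E[-\ln q(u|u',\lambda)]
\label{eq:gibbs}
\end{equation}
for any conditional distribution $q$, with equality for the true one. Finally, suppose that two distributions of $(\lambda,u)$ have total variation distance at most $\delta\leq1$. Their values of $H(\lambda|u)$ then differ by at most
\begin{equation}
2\delta\ln|\Lambda|+(1+\delta)\,h\!\left(\frac{\delta}{1+\delta}\right),
\label{eq:cont}
\end{equation}
however many values $u$ takes \cite[Lemma 2]{Winter}.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplementary Information}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{\arabic{section}}

\section{Bounds on the optimal rate}

The memory $u_i=m_i$ has rate $s_B^+$ by Eq.~\ref{eq:identity}, which proves the upper bound in Eq.~\ref{eq:bounds}.

Now take any stationary memory. Given $(u_0,\lambda_1)$, the variable $u_1$ is independent of later symbols. Given $\lambda_1^k$, the symbol $\lambda_{k+1}$ is independent of $(u_0,u_1)$. Using these facts, Eq.~\ref{eq:identity} and stationarity,
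\begin{align}
s&=H(u_0|u_1,\lambda_1)-H(u_1|u_0,\lambda_1)
\geq H(u_0|u_1,\lambda_1^k)-H(u_1|u_0,\lambda_1^k)\nonumber\\
&=H(u_0|\lambda_1^k)-H(u_1|\lambda_1^k)
=H(u_1|\lambda_2^{k+1})-H(u_1|\lambda_1^{k+1})
=I(u_1;\lambda_1|\lambda_2^{k+1}).
\end{align}
Since $m_1$ is a function of $u_1$, the last expression is at least $I(m_1;\lambda_1|\lambda_2^{k+1})$. The equalities in the second line also hold for the memory $m_i$. They identify this information as $H(m_0|\lambda_1^k)-H(m_1|\lambda_1^k)=s_B^-$.

If every symbol permutes $B$, then $s_B^+=0$. Otherwise, some symbol merges two states of $B$. Every value of $(m_0,\lambda_1^k)$ with $m_0\in B$ has positive stationary probability, so $s_B^->0$.

\section{Minimal entropy production of logarithmic languages}

\subsection{A counter achieves the bound}

Let $J=\lfloor M/M_L\rfloor$. Keep the non-terminal states of the minimal DFA, and attach a counter modulo $J$ to each terminal state. The counter is set to $0$ on entry and increases by one at every later step. This DFA has at most $M$ states.

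Each island whose output is terminal contains exactly one terminal state. It can also contain non-terminal states, but only if the output counter is $0$. In an island of this mixed type, give the terminal state prior $1-\theta$ and share $\theta=1/(2+N/J)$ equally among the others. Use uniform priors elsewhere.

At most $T$ steps start from a non-terminal state. Each costs at most $\ln M_L$, apart from an additional $\ln(1/\theta)$ on entry. The counter returns to $0$ at most $N/J$ times, and each return costs at most $-\ln(1-\theta)\leq1/(1+N/J)$. Since $J\geq M/(2M_L)$,
\begin{equation}
\sigma_N\leq\E[T]\ln M_L+\ln(2+N/J)+1\leq\ln(1+N/M)+O(1).
\end{equation}

\subsection{No DFA does better}

The argument uses a backward process, as in fluctuation relations with absolute irreversibility \cite{Murashita,Manzano}. The initial state of the minimal DFA is non-terminal. Otherwise all its states would lie in one terminal component, and it would be invertible.

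Take any DFA for $L$ with at most $M$ states, and any prior. Let $Q(\lambda_1^n)=\prod_{i=1}^nq(r_{i-1}|r_i,\lambda_i)$, evaluated along the run from $r^\varnothing$. Every term of Eq.~\ref{eq:EP} is non-negative, so Jensen's inequality gives
\begin{equation}
\sigma_N\geq\sigma_n\geq-\ln\E\,Q(\lambda_1^n)\qquad(1\leq n\leq N).
\label{eq:jensen}
\end{equation}
Let $\bar p$ be the stationary version of the source, extended to negative times, and $\bar\E$ its expectation. All contexts have positive stationary probability, so $\E\,Q\leq C_1\bar\E\,Q$ for a constant $C_1$. The ratio $\bar p(ay)/\bar p(y)$ is positive, and depends only on the symbol $a$ and at most the first $k$ symbols of the word $y$. It is therefore at least some $\bar\eta>0$.

Define a backward walk from a state $r$ as follows. Set $\tilde r_0=r$ and draw $\tilde r_{j+1}$ from $q(\cdot|\tilde r_j,\lambda_{-j})$, stopping if the island is empty. Given the symbols, the probability that $\tilde r_n=r^\varnothing$ is $Q(\lambda_{-n+1}^0)$ if $r=\rho(r^\varnothing,\lambda_{-n+1}^0)$, and zero otherwise. Summing over $r$ and $n$,
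\begin{equation}
\sum_{n\geq1}\bar\E\,Q(\lambda_1^n)\leq\sum_{r\in R}\bar\E\left[\text{number of visits to }r^\varnothing\text{ by the walk from }r\right].
\label{eq:visits}
\end{equation}

Suppose that the walk visits $r^\varnothing$ at times $j<j'$. The word $\lambda_{-j'+1}^{-j}$ then leads the initial state of the minimal DFA back to itself, so it cannot contain the word $v$ defined in the Methods. The time of the first visit is determined by the symbols and random choices used up to that time. Given these, each successive block of $|v|$ earlier symbols equals $v$ with conditional probability at least $\bar\eta^{|v|}$. No visit occurs after such a block. Each expectation on the right of Eq.~\ref{eq:visits} is therefore at most $C_2=1+|v|\bar\eta^{-|v|}$.

It follows that $\E\,Q(\lambda_1^n)\leq C_1C_2M/N$ for some $n\leq N$. Eq.~\ref{eq:jensen} now gives $\sigma_N\geq\ln(N/M)-\ln(C_1C_2)$. Since $\sigma_N\geq0$ and $\ln(1+y)\leq\ln2+(\ln y)^+$, Eq.~\ref{eq:log} follows.

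\section{No DFA dissipates less than $\Phi$, up to a constant}

\subsection{Closing a finite run into a stationary memory}

Let $\xi_0$ have distribution $\pi_B$, and draw a finite-valued $u_0$ from a distribution that depends only on $\xi_0$. For $j=1,\dots,n$, draw a finite-valued $u_j$ from a kernel $K_j(\cdot|u_{j-1},\lambda_j)$. Assume that each $u_j$ determines $m_j$. We claim that
\begin{equation}
\sum_{j=1}^n\left[H(\lambda_j|u_{j-1})-H(\lambda_j|u_j)\right]\geq ns_B-k\ln|\Lambda|.
\label{eq:closing}
\end{equation}

To see this, append $k$ steps during which the memory keeps only the state of the minimal DFA and the symbols read since step $n$. At the last of these steps, the memory and the current symbol determine $\xi_{n+k}$. At that step, draw the new memory from the conditional distribution of $u_0$ given $\xi_0=\xi_{n+k}$. Since $\xi_{n+k}$ has distribution $\pi_B$, the joint distribution has returned to its initial value.

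Now repeat this cycle, storing its phase in the memory. With a uniformly distributed phase, we obtain a stationary memory. Its rate is the average of $H(\lambda_j|u_{j-1})-H(\lambda_j|u_j)$ over the $n+k$ steps, and is at least $s_B\geq0$. Each appended step contributes at most $\ln|\Lambda|$, which proves Eq.~\ref{eq:closing}.

\subsection{Application to a DFA}

Fix a DFA for $L$ with at most $M$ states, and a prior. Let $\xi=(x,m)\in\Xi_B$, and let $r$ be a state with label $m$. Write $\sigma_n(\xi,r)$ for the EP of $n$ steps starting from context $x$ and state $r$.

Start the chain $\xi_j$ in $\pi_B$, and let $\tau\geq0$ be its first visit to $\xi$. Both $\E[\tau]$ and $H(\tau)$ are finite constants, since $\tau$ has an exponentially decaying tail. For $j<\tau$, set $u_j=\xi_j$. For $j\geq\tau$, let $u_j$ consist of the count $j-\tau$ and the state $\rho(r,\lambda_{\tau+1}^j)$. This memory is deterministic, so Eqs.~\ref{eq:identity} and \ref{eq:closing} give
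\begin{equation}
ns_B-k\ln|\Lambda|\leq\sum_{j=1}^nH(u_{j-1}|u_j,\lambda_j)+H(u_n).
\end{equation}

The value of $u_j$ reveals whether $j\leq\tau$. Apply Eq.~\ref{eq:gibbs} with the uniform distribution on $\Xi_B$ in that case, and with the prior of the DFA otherwise. The sum is then at most $\E[\tau]\ln|\Xi_B|+\sigma_n(\xi,r)$. Conditioning on $\tau$ gives $H(u_n)\leq H(\tau)+\ln|\Xi_B|+\ln M$. There are finitely many $\xi$, so
\begin{equation}
\sigma_n(\xi,r)\geq(s_Bn-\ln M-C_3)^+
\end{equation}
for a constant $C_3\geq0$ that is independent of the DFA and the prior.

For the actual computation, discard the costs up to time $T$ and condition on the history at that time. With $B$ the component entered,
\begin{equation}
\sigma_N\geq\E\left[(s_B(N-T)-\ln M-C_3)^+\right]\geq\Phi(N,M)-C_3-\E[T]\max_Bs_B.
\end{equation}
This proves Eq.~\ref{eq:lower}.

\section{Deterministic automata attain $\Phi$ to leading order}

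\subsection{Processing a block reversibly}

Fix $B$ and $0<\epsilon<1$. For every sufficiently large $n$, we construct finite sets $Y_0=B,Y_1,\dots,Y_n$ with labels in $B$, together with maps $f_j:Y_{j-1}\times\Lambda\to Y_j$ that respect the labels. Each $f_j(\cdot,a)$ is injective. Writing $y_j=f_j(y_{j-1},\lambda_j)$, there is also a set $G\subset Y_n$ such that
\begin{equation}
|Y_n|\leq|B||\Lambda|^n,\qquad |G|+1\leq e^{(s_B+\epsilon)n},\qquad P(y_n\notin G)\leq\epsilon.
\label{eq:block}
\end{equation}
The last bound holds for every initial context and every $y_0\in B$.

Let $\delta=\epsilon/4$ and choose a stationary memory with rate $s<s_B+\delta$. Remove the values of $u$ that have probability zero. Let $\tilde K(u|u',a)$ be the stationary probability that $u_0=u$ given $u_1=u'$ and $\lambda_1=a$. Since the source is positive, $\tilde K(u|u',a)>0$ whenever $K(u'|u,a)>0$. For these transitions, define
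\begin{equation}
\Delta(u,a,u')=\ln\frac{K(u'|u,a)}{\tilde K(u|u',a)}.
\end{equation}
By Eq.~\ref{eq:identity}, the stationary mean of $\Delta$ is $s$. The stationary distribution is a mixture over closed irreducible classes of the chain $(x_i,u_i)$. On one such class, $\mathcal C$, the mean is therefore some $s'\leq s$. Set $d=s-s'+\delta\geq\delta$, so that $\Delta+d$ has mean $s+\delta>0$ on $\mathcal C$. Since $\Xi_B$ is irreducible, each $\xi=(x,m)\in\Xi_B$ has a representative $u(\xi)$ with label $m$ and $(x,u(\xi))\in\mathcal C$.

The first $k$ steps of the block record $z=(y_0,\lambda_1^k)$, which determines $\xi_k$. From step $k$ onwards, a \emph{working state} is a tuple $(z,u,\ell,t)$ with label $m(u)$. Here $\ell$ is a real number and $t$ is an integer with $0\leq t<\lfloor e^\ell\rfloor$. At step $k$ the state is $(z,u(\xi_k),\ell_*,0)$, where $\ell_*$ is a constant chosen below.

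Each later step $j$ uses a fixed offset $\theta_j\in[0,1)$. For each $u$ and $a$, divide a circle of unit length into half-open arcs of lengths $K(u'|u,a)$. On reading $a$, select the $u'$ whose arc contains $\theta_j+t/\lfloor e^\ell\rfloor$ modulo one, and set
\begin{equation}
\ell'=\ell+\Delta(u,a,u')+d.
\end{equation}
For given $z$, $u$, $\ell$ and $a$, at most $K(u'|u,a)e^\ell+1$ values of $t$ select $u'$. Given $(z,u',\ell',a)$, each $u$ determines a single possible $\ell$. The number of working states sent to $(z,u',\ell')$ by $a$ is thus at most
\begin{equation}
\sum_{u:\,K(u'|u,a)>0}\left(K(u'|u,a)\,e^{\ell'-\Delta(u,a,u')-d}+1\right)
\leq e^{\ell'-\delta}\sum_u\tilde K(u|u',a)+|U|=e^{\ell'-\delta}+|U|.
\end{equation}
This is at most $\lfloor e^{\ell'}\rfloor$ provided that
\begin{equation}
e^{\ell'}(1-e^{-\delta})\geq|U|+1.
\label{eq:room}
\end{equation}
When Eq.~\ref{eq:room} holds, give these states distinct values of $t'$, in a fixed order. When it fails, move to a \emph{failure state} consisting of the old state and the symbol $a$. Failure states append all remaining symbols of the block. Every $f_j(\cdot,a)$ is then injective. At any step, $\ell$ takes at most $(n+1)^{|U|^2|\Lambda|}$ values, because it is determined by how often each transition has occurred. All the sets $Y_j$ are therefore finite.

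To choose the offsets, first draw them independently and uniformly. The state before step $j$ is independent of $\theta_j$, so $u'$ has exactly the distribution $K(\cdot|u,a)$. Until failure, $(x_j,u_j)$ thus follows the memory chain in $\mathcal C$; we continue that chain after failure for the purpose of the estimate. By the ergodic theorem for finite Markov chains, $(\ell_j-\ell_*)/j\to s+\delta>0$ almost surely. In particular, $\ell_j-\ell_*$ is almost surely bounded below.

Take $\ell_*$ large, and then $n$ large. For each of the $|B||\Lambda|^k$ initial conditions, the probability of either failure or $\ell_n>(s+2\delta)n$ is then below $\epsilon/(|B||\Lambda|^k)$. The sum of these probabilities is below $\epsilon$ on average over the offsets, and hence for some fixed offsets.

Fix those offsets and keep only reachable states, so that $|Y_n|\leq|B||\Lambda|^n$. Let $G$ contain the working states in $Y_n$ with $\ell\leq(s+2\delta)n$. Then
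\begin{equation}
|G|\leq|B||\Lambda|^k\,|U|\,(n+1)^{|U|^2|\Lambda|}\,e^{(s_B+3\delta)n},
\end{equation}
which gives Eq.~\ref{eq:block} for large $n$.

\subsection{Storing or erasing the result of each block}

Choose one $n\geq1/\epsilon$ that works for all components. Writing $Y_j^B$ for the sets belonging to $B$, define
\begin{equation}
M_\epsilon=M_L+2\sum_B\sum_{j<n}|Y_j^B|,\qquad
D_B=\left\lfloor\frac{\ln(M/M_\epsilon)}{(s_B+\epsilon)n}\right\rfloor
\end{equation}
for $M\geq M_\epsilon$. Our DFA follows the minimal DFA until it reaches a terminal component $B$, and then processes successive blocks of length $n$. Its state consists of the position $j<n$ in the block, an element of $Y_j^B$, and a list with at most $D_B$ entries. The list is initially empty.

On the last step of a block, the DFA computes $y_n$ and starts the next block from $y_0=m(y_n)$. If the list has room, it appends $y_n$ when $y_n\in G$, and a special marker otherwise. If the list is full, it leaves the list unchanged. There are at most $2(|G|+1)^{D_B}\leq2M/M_\epsilon$ lists, so the DFA has at most $M$ states.

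Steps inside a block have islands of size one and cost nothing. Use uniform priors for islands with non-terminal output. Divide each remaining island into four groups:
\begin{itemize}
\item non-terminal states, of which there are at most $M_L$;
\item states for which $y_n\in G$ is appended, of which there is at most one;
\item states for which $y_n\in G$ is discarded, of which there are at most $|G|$;
\item states for which $y_n\notin G$, of which there are at most $2|Y_n|$.
\end{itemize}
Give the non-empty groups equal prior weight, shared equally within each group.

By Eq.~\ref{eq:block}, the expected cost of a block is at most $\ln4+\epsilon\ln(2|Y_n|)\leq C_4\epsilon n$, plus $(s_B+\epsilon)n$ if the list is full. Here $C_4=\ln(8M_L|\Lambda|)$. At most $N/n$ blocks are completed, and the list has room for the first $D_B$ of them. Hence
\begin{equation}
\sigma_N\leq\E[T]\ln(4M_L)+C_4\epsilon N+\sum_Bw_B(s_B+\epsilon)(N-nD_B)^+.
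\end{equation}
Since $(s_B+\epsilon)nD_B\geq\ln M-\ln M_\epsilon-(s_B+\epsilon)n$, the right-hand side is at most $\Phi(N,M)+(C_4+1)\epsilon N+C_\epsilon$, with $C_\epsilon$ independent of $N$ and $M$. Rescaling $\epsilon$ proves Eq.~\ref{eq:upper}.

\section{The condition for optimality of the minimal DFA}

By Eq.~\ref{eq:gibbs}, the infimum of $\sigma_N/N$ over priors for the minimal DFA is $H(m_{i-1}|m_i,\lambda_i)$ with $i$ drawn uniformly from $\{1,\dots,N\}$. The use of a time-averaged prior also appears in Ref.~\cite{Schaefer}. The time-averaged distribution of $\xi_i$ converges to $\sum_Bw_B\pi_B$, and a terminal state determines its component. The infimum therefore tends to $\sum_Bw_Bs_B^+$.

If Eq.~\ref{eq:criterion} holds in $B$, then $s_B=s_B^+$ by Eq.~\ref{eq:bounds}. Suppose instead that it fails. We show that $s_B<s_B^+$, by adding one bit that carries no information about the current symbol but helps to predict a later one.

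Let $t\in\{2,\dots,k\}$ be the least index with $I(m_0;\lambda_t|m_1,\lambda_1^{t-1})>0$. By the chain rule, $m_0$ is independent of $\lambda_2^{t-1}$ given $(m_1,\lambda_1)$. There are states $m,m'$ and symbols $a_1,\dots,a_t$ such that the event $A=\{m_1=m',\,\lambda_1^{t-1}=a_1^{t-1}\}$ has positive probability and
\begin{equation}
P(m_0=m,\lambda_t=a_t|A)\neq\kappa\,P(\lambda_t=a_t|A),\qquad\kappa=P(m_0=m|A).
\label{eq:cov}
\end{equation}

At step 1, draw a bit $W_1\in\{-1,1\}$. Its mean is $\mathbf 1[m_0=m]-\kappa$ if $(m_1,\lambda_1)=(m',a_1)$, and zero otherwise. For $2\leq j\leq t-1$, set $W_j=W_{j-1}$ if $\lambda_j=a_j$, and draw a fresh fair bit otherwise. Given $m_0$ and all the symbols, the mean of $W_j$ is
\begin{equation}
\mathbf 1[m_1=m',\,\lambda_1^j=a_1^j]\,\bigl(\mathbf 1[m_0=m]-\kappa\bigr).
\end{equation}
The conditional independence above gives $\E[W_j|m_1,\lambda_1^j]=0$ for $j\leq t-1$. Thus $W_j$ is a fair bit independent of $(m_j,\lambda_j)$. However, Eq.~\ref{eq:cov} gives $\E[W_{t-1}\mathbf 1[\lambda_t=a_t]]\neq0$, so $W_{t-1}$ is not independent of $\lambda_t$. It is independent of $m_{t-1}$, and so $I(W_{t-1};\lambda_t|m_{t-1})>0$.

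Repeat this procedure with period $t-1$, storing the phase, $m_j$ and $W_j$. With a uniform phase, this is a stationary memory. Its rate is
\begin{equation}
\frac1{t-1}\sum_{j=1}^{t-1}\left[H(\lambda_{j+1}|m_j,W_j)-H(\lambda_j|m_j,W_j)\right]
=s_B^+-\frac1{t-1}\sum_{j=1}^{t-1}I(W_j;\lambda_{j+1}|m_j)<s_B^+.
\end{equation}
Since every $w_B$ is positive, the minimal DFA has rate $s_L$ if and only if Eq.~\ref{eq:criterion} holds in every component.

\section{A linear program for the optimal rate}

For a distribution $b$ over contexts, let $g(b)$ be the entropy of the next symbol minus the entropy of the last symbol of the context. In a stationary memory, let $\nu(u)$ be the probability of $u$, and $b_u$ the conditional distribution of the context given $u$. Stationarity turns Eq.~\ref{eq:rate} into
\begin{equation}
s=H(\lambda_1|u_0)-H(\lambda_0|u_0)=\sum_u\nu(u)g(b_u).
\end{equation}

The program restricts the $b_u$ to a grid and relaxes stationarity. Let $\zeta=|\Lambda|^k/J$. A \emph{node} is a pair $u=(m(u),b_u)$, where $m(u)\in B$ and all entries of the distribution $b_u$ are multiples of $1/J$. There are at most $|B|(J+1)^{|\Lambda|^k}$ nodes. The variables are non-negative numbers $\nu(u)$ and $F(u,a,u')$, where $F$ vanishes unless $m(u')=\rho_L(m(u),a)$. Writing $x\cdot a$ for the context that follows $x$ on reading $a$, define
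\begin{equation}
P_0(x,u)=\nu(u)b_u(x),\qquad
P_1(x',u')=\sum_u\ \sum_{x,a:\;x\cdot a=x'}F(u,a,u')\,b_u(x)\,p(a|x).
\end{equation}
Let $\pi'$ be the distribution of $(x,m(u))$ under $P_0$. We define $s_B^{(J)}$ as the minimum of $\sum_u\nu(u)g(b_u)$ subject to
\begin{equation}
\sum_u\nu(u)=1,\qquad\sum_{u'}F(u,a,u')=\nu(u)\ \text{ for all }u,a,\qquad
\|P_1-P_0\|_1\leq2\zeta,\qquad\|\pi'-\pi_B\|_1\leq\zeta.
\label{eq:constraints}
\end{equation}
The norm constraints become linear on introducing slack variables.

First take any stationary memory, and put $F(u,a,u')=\nu(u)K(u'|u,a)$. Then $P_1=P_0$ and $\pi'=\pi_B$. Round each $b_u$ to the grid, changing it by at most $\zeta$ in the $\ell_1$ norm. This changes each of $P_0$, $P_1$ and $\pi'$ by at most $\zeta$. Merge the states that round to the same node, adding their values of $\nu$ and $F$. Merging cannot increase $\ell_1$ distances, so Eq.~\ref{eq:constraints} holds. By Eq.~\ref{eq:cont}, the objective changes by $O(\zeta\ln(1/\zeta))$. Thus $s_B^{(J)}\leq s_B+O(J^{-1}\ln J)$.

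Conversely, take an optimal solution and put $K(u'|u,a)=F(u,a,u')/\nu(u)$. Where $\nu(u)=0$, choose any kernel that respects the labels. Draw $\xi_0$ from $\pi_B$, and draw $u_0$ from its conditional distribution under $P_0$. Where that distribution is undefined, use any node with the correct label. The resulting distribution of $(x_0,u_0)$ is within $\zeta$ of $P_0$.

One step of the chain sends $P_0$ to $P_1$ and cannot increase $\ell_1$ distances. The distribution after $j$ steps is therefore within $(2j+1)\zeta$ of $P_0$. When $n\zeta$ is small, Eq.~\ref{eq:cont} bounds each of the $n$ terms in Eq.~\ref{eq:closing} by $s_B^{(J)}+O(n\zeta\ln(1/n\zeta))$. Hence
\begin{equation}
s_B\leq s_B^{(J)}+O\!\left(n\zeta\ln\frac1{n\zeta}\right)+\frac{k\ln|\Lambda|}{n}.
\end{equation}
Taking $n=\lceil J^{1/2}\rceil$ proves Eq.~\ref{eq:LP}.

For a rational source, $\pi_B$ and $w_B$ are solutions of rational linear systems of polynomial size. Approximating each $g(b_u)$ to within a given accuracy changes the value of the program by at most that amount. Since linear programs can be solved in polynomial time, choosing $J$ of order $\epsilon^{-3}$ gives the running time claimed in the main text.

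\section{An optimal rate strictly between the two bounds}

Let $(\alpha_i,\beta_i,e_i)$ be independent, identically distributed triples of bits. The bits $\alpha_i$ and $\beta_i$ are fair and independent, and $P(e_i=1|\alpha_i,\beta_i)=\eta_{\beta_i}$, where $0<\eta_0<\eta_1<1/2$. Put $\gamma_i=\alpha_i\oplus e_i$ and $\lambda_i=(\alpha_i,\beta_{i-1},\gamma_{i-2})$. This is a source of order two with positive transition probabilities.

Let $L$ contain the words whose last symbol has first component $1$. Then $m_i=\alpha_i$, and there is one terminal component. With $\bar\eta=(\eta_0+\eta_1)/2$, we claim that
\begin{equation}
s_B^-=\tfrac12\left[h(\eta_0)+h(\eta_1)\right]\ <\ s_B=h(\bar\eta)\ <\ s_B^+=\ln2.
\end{equation}
The outer values are $H(\alpha_0|\beta_0,\gamma_0)$ and $H(\alpha_0)$. The memory $u_i=(\alpha_{i-1},\alpha_i)$ has $H(\lambda_1|u_0)=2\ln2+h(\bar\eta)$ and $H(\lambda_1|u_1)=2\ln2$, so $s_B\leq h(\bar\eta)$.

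Any stationary memory has $H(\lambda_1|u_0)=2\ln2+H(\gamma_{-1}|u_0)$. Since $u_1$ determines $\alpha_1$, it also has $H(\lambda_1|u_1)\leq\ln2+H(\beta_0|u_1)$. By stationarity, its rate obeys
\begin{equation}
s\geq H(\gamma_0|u_1)+I(\beta_0;u_1).
\end{equation}
Given $\beta_0$, the bit $e_0$ is independent of $(\alpha_0,u_1)$. The probability $P(\gamma_0=0|u_1)$ therefore lies between $P(e_0=1|u_1)$ and $1-P(e_0=1|u_1)$. Combining this with the data processing inequality,
\begin{equation}
H(\gamma_0|u_1)\geq H(e_0|u_1)=h(\bar\eta)-I(e_0;u_1)\geq h(\bar\eta)-I(\beta_0;u_1).
\end{equation}
Thus $s\geq h(\bar\eta)$, which establishes the claim.

\end{document}
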